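\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm, amsfonts}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}{Theorem}

\title{A Direct Proof that Powers of Coxeter Elements are Reduced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Speyer proved that, in an infinite irreducible Coxeter group with simple generators $s_1, \ldots, s_n$, every power of the word $s_1 \cdots s_n$ is reduced. We give a proof of about a page, starting from the first properties of root systems. A cancellation in such a word would produce a group element which sends infinitely many positive roots to negative roots. The argument applies unchanged to all admissible sequences.
\end{abstract}

\maketitle

Let $W$ be a Coxeter group of finite rank. A Coxeter element of $W$ is a product of all the simple generators, each taken once. Howlett \cite{Howlett} showed that these elements have infinite order when $W$ is infinite. If $W$ is also irreducible, then their powers admit no cancellation at all. This was proved by Fomin and Zelevinsky \cite[Corollary 9.6]{FZ} for bipartite Coxeter elements, by Kleiner and Pelley \cite{KP, KP2} for Weyl groups of symmetrizable Kac--Moody algebras, and by Speyer \cite{Speyer} in general.

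Kleiner and Pelley work with representations of quivers. Speyer uses a skew-symmetric form to show, by induction, that a shortest admissible sequence with a given Demazure product is reduced; he then concludes with a growth estimate and a description of the poset of admissible sequences. Two other proofs have appeared since. Eriksson and Eriksson \cite{EE} use the classification of Coxeter graphs to reduce to the affine types, check these one at a time with the automaton of small roots, and finish with a convergence theorem for games on graphs. Marquis \cite{Marquis} derives the result from a general criterion for $\ell(w^k)=k\,\ell(w)$, which he proves using the CAT(0) geometry of the Davis complex.

This note gives a direct argument. It involves no Demazure products, rearrangement of words, classification, automata or metric geometry, and it treats all groups alike. The statement is Speyer's:

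\begin{theorem} \label{powers}
Let $s_1, \ldots, s_n$ be the simple generators, in any order, of an infinite irreducible Coxeter group. For every $k \geq 1$, the word $(s_1 \cdots s_n)^k$ is reduced.
\end{theorem}

Our one tool is the Euler form of an oriented graph, whose skew-symmetrization is, up to sign, Speyer's form. The unsymmetrized form has the advantage that it turns a simple root into a coordinate function. If a word is not reduced, then some segment of it sends a simple root to the negative of a simple root. For the words above, the Euler form shows that this segment also sends a coordinate function to the negative of a coordinate function, and a count of roots shows that this is impossible.

\section{Conventions and Standard Facts}

Let $W$ be generated by involutions $s_1, \ldots, s_n$, with Coxeter matrix $(m_{ij})$ and length function $\ell$. A word in the generators is \emph{reduced} if its number of letters is the length of its product. For $i \neq j$, put $a_{ij}=a_{ji}=2\cos(\pi/m_{ij}) \geq 0$, read as $2$ when $m_{ij}=\infty$. The diagram $\Gamma$ has vertices $1, \ldots, n$, with $i$ and $j$ adjacent when $a_{ij}>0$. Irreducibility of $W$ means connectedness of $\Gamma$.

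The reflection representation $V$ of $W$ has a basis $\alpha_1, \ldots, \alpha_n$ over $\mathbb{R}$. We write $v_i$ for the coefficient of $\alpha_i$ in $v \in V$. The generator $s_i$ changes only the $i$th coordinate of a vector, and does so by the rule
\begin{equation} \label{action}
v_i+(s_i v)_i=\sum_{j \neq i} a_{ij} v_j .
\end{equation}
The \emph{roots} are the vectors $w\alpha_i$ with $w \in W$. Since $s_i\alpha_i=-\alpha_i$, they come in opposite pairs. A root is \emph{positive} if all its coordinates are $\geq 0$ and \emph{negative} if all are $\leq 0$. We quote only the following facts, from \cite[Sections 5.4 and 5.6]{Humph}.

\begin{itemize}
\item[(A)] Every root is positive or negative. We have $\ell(ws_i)=\ell(w)+1$ if and only if $w\alpha_i$ is positive.
\item[(B)] An element $w$ sends exactly $\ell(w)$ positive roots to negative roots. For $w=s_i$, the one such root is $\alpha_i$.
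\item[(C)] The action of $W$ on $V$ is faithful. As the roots span $V$ and are permuted by $W$, there are therefore infinitely many roots when $W$ is infinite.
\end{itemize}

\section{Admissible Sequences}

Let $Q$ be an orientation of $\Gamma$. A vertex $x$ is a \emph{sink} if all edges at $x$ point towards $x$, and a \emph{source} if they all point away. When $x$ is a sink, let $\sigma_x Q$ be the result of reversing the edges at $x$. A sequence of vertices $x_1, \ldots, x_N$ is \emph{$Q$-admissible} if, setting $Q_0=Q$ and $Q_p=\sigma_{x_p} Q_{p-1}$, each $x_p$ is a sink of $Q_{p-1}$. It is \emph{admissible} if it is $Q$-admissible for some $Q$. Any segment $x_p, \ldots, x_q$ of an admissible sequence is admissible, for the orientation $Q_{p-1}$.

The orientation attached to the Coxeter element $c=s_1 \cdots s_n$ directs each edge towards its smaller endpoint; its admissible sequences are called $c$-admissible in \cite{Speyer}. After we have reversed the edges at $1, \ldots, i-1$ in turn, those joining $i$ to smaller vertices have been reversed once and the other edges at $i$ have not been touched, so $i$ is a sink. After $n$ steps, every edge has been reversed twice and we are back where we began. Thus $1, \ldots, n, 1, \ldots, n, \ldots, 1, \ldots, n$ is admissible, and Theorem~\ref{powers} is a special case of the following result, also from \cite{Speyer}.

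\begin{theorem} \label{general}
If $W$ is infinite and irreducible and $x_1, \ldots, x_N$ is admissible, then the word $s_{x_1} \cdots s_{x_N}$ is reduced.
\end{theorem}

\textbf{Remark:} In \cite{EE}, the theorem is stated for words in which the two endpoints of each edge occur alternately. These are admissible: direct each edge towards the endpoint which occurs first (arbitrarily, if neither occurs), and it will always point to the endpoint which is due next.

\section{The Key Identity}

In this section, $W$ need not be infinite or irreducible. We show that, along an admissible sequence, a relation between two simple roots forces a relation between the corresponding coordinates.

\begin{prop} \label{key}
Let $x_1, \ldots, x_N$ be admissible and put $w=s_{x_1} \cdots s_{x_{N-1}}$. If $w\alpha_{x_N}=-\alpha_{x_1}$, then
$$(wv)_{x_1}=-v_{x_N} \quad \text{for all } v \in V.$$
\end{prop}

The \emph{Euler form} of an orientation $Q$ is the bilinear form
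$$E_Q(u,v)=\sum_i u_i v_i-\sum_{i \to j} a_{ij} u_i v_j$$
on $V$, where the second sum runs over the edges of $\Gamma$, directed by $Q$. We need two of its known properties (compare \cite[Section 3]{RS}).

\begin{lemma} \label{euler}
If $x$ is a sink of $Q$, then for all $u, v \in V$ we have
$$E_Q(\alpha_x,v)=v_x \qquad \text{and} \qquad E_{\sigma_x Q}(u,v)=E_Q(s_x u, s_x v).$$
\end{lemma}

\begin{proof}
The first formula holds because no edge leaves $x$. For the second, let $R(u,v)$ be the sum of those terms of $E_Q(u,v)$ in which the index $x$ does not appear. Since $x$ is a sink of $Q$ and a source of $\sigma_x Q$, equation~\eqref{action} gives
\begin{align*}
E_Q(u,v) &= R(u,v)+\Big(u_x-\sum_{i \neq x} a_{ix}u_i\Big) v_x = R(u,v)-(s_x u)_x\, v_x, \\
E_{\sigma_x Q}(u,v) &= R(u,v)+u_x\Big(v_x-\sum_{j \neq x} a_{xj}v_j\Big) = R(u,v)-u_x\,(s_x v)_x.
\end{align*}
As $s_x$ is an involution which changes only the coordinate $x$, replacing $(u,v)$ by $(s_x u, s_x v)$ turns the first right hand side into the second.
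\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Applying the second formula of the lemma $N-1$ times gives $E_{Q_{N-1}}(u,v)=E_{Q_0}(wu,wv)$. Since $x_N$ is a sink of $Q_{N-1}$ and $x_1$ is a sink of $Q_0$, the first formula gives
\[ v_{x_N}=E_{Q_{N-1}}(\alpha_{x_N},v)=E_{Q_0}(-\alpha_{x_1},wv)=-(wv)_{x_1}. \qedhere \]
\end{proof}

\section{Completing the Proof}

The two hypotheses on $W$ enter only through the following known fact (see \cite{Deodhar}).

\begin{lemma} \label{support}
If $W$ is infinite and irreducible then, for every vertex $i$, infinitely many positive roots $\beta$ have $\beta_i>0$.
\end{lemma}

\begin{proof}
Let $\Phi_i$ be the set of roots $\beta$ with $\beta_i \neq 0$. Suppose that $i$ is adjacent to $j$ and that $\beta \in \Phi_j$. The nonzero coordinates of $\beta$ all have the same sign, so \eqref{action} shows that $\beta_i+(s_i\beta)_i \neq 0$. Hence $\Phi_j \subseteq \Phi_i \cup s_i\Phi_i$, and $\Phi_i$ is infinite whenever $\Phi_j$ is. By (C), some $\Phi_j$ is infinite and, since $\Gamma$ is connected, they all are. The lemma follows because $\Phi_i=-\Phi_i$.
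\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Suppose that the word is not reduced. By (A), the root $s_{x_1} \cdots s_{x_{q-1}} \alpha_{x_q}$ is negative for some $q$. Start from $\alpha_{x_q}$ and apply $s_{x_{q-1}}, s_{x_{q-2}}, \ldots$ one at a time, and let $s_{x_p}$ be the first to produce a negative root. By (B), that root is $-\alpha_{x_p}$. In other words, $w=s_{x_p} \cdots s_{x_{q-1}}$ satisfies $w\alpha_{x_q}=-\alpha_{x_p}$.

Proposition~\ref{key}, applied to the segment $x_p, \ldots, x_q$, gives $(w\beta)_{x_p}=-\beta_{x_q}$ for every root $\beta$. So $w$ sends every positive root with $\beta_{x_q}>0$ to a negative root. There are infinitely many of these by Lemma~\ref{support}, and at most $\ell(w)$ by (B). This contradiction proves Theorem~\ref{general}, and with it Theorem~\ref{powers}.
\end{proof}

\textbf{Remark:} Speyer also shows that, when $W$ is finite and $Q$ is acyclic, the longest element $w_0$ has a $Q$-admissible reduced word. This follows from Lemma~\ref{euler} as well. Take a $Q$-admissible reduced word $s_{x_1} \cdots s_{x_N}$ of maximal length, with product $w$. By maximality, $w\alpha_k$ is negative for every sink $k$ of $Q_N$. If $w \neq w_0$, then $w\alpha_i$ is positive for some $i$. Reversing the edges at a sink preserves acyclicity, so there is a directed path in $Q_N$ from $i$ to a sink, and it contains an edge $j \to k$ with $w\alpha_j$ positive and $w\alpha_k$ negative. As in the proof above, there is a $p$ for which $z=s_{x_{p+1}} \cdots s_{x_N}$ satisfies $z\alpha_k=\alpha_{x_p}$. The root $z\alpha_j$ is positive, because $s_{x_1} \cdots s_{x_N}s_j$ is reduced. Since $x_p$ is a source of $Q_p$, we reach the contradiction
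$$0>-a_{jk}=E_{Q_N}(\alpha_j,\alpha_k)=E_{Q_p}(z\alpha_j,\alpha_{x_p})=(z\alpha_j)_{x_p} \geq 0.$$

\section{Acknowledgments}

The closest earlier work is \cite{Speyer}, which is the source of both theorems and of the idea of attacking them by carrying a bilinear form along an admissible sequence. Admissible sequences come from Bernstein, Gelfand and Ponomarev \cite{BGP}, and were brought to this problem by Kleiner and Pelley. The two lemmas are not new, although we have proved them in full. The Euler form is classical in quiver theory and was developed for general Coxeter groups by Reading and Speyer \cite{RS}; the second formula of Lemma~\ref{euler} is equivalent to the transformation rule for the skew-symmetric form in \cite{Speyer}. Lemma~\ref{support} goes back to Deodhar \cite{Deodhar}. In finite Weyl groups, the phenomenon behind Proposition~\ref{key} is familiar: powers of a Coxeter element carry each fundamental weight to the negative of a fundamental weight (see Yang and Zelevinsky \cite{YZ}). The contribution of this note is the observation that any cancellation in an admissible word forces a relation of this kind, which Lemma~\ref{support} rules out at once.

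\end{document}
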